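# Optimal Broadcasting of a Common Message with Variable-Length Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the reliability function of the discrete memoryless broadcast channel with a common message and variable-length feedback, for any number of receivers and at every rate below capacity. It was previously known for stochastically degraded channels. We prove a lower bound on the expected delay in terms of a finite-dimensional scheduling problem, and we match it with the "Track-and-Refute" code. Unlike Burnashev's straight line, the resulting function need not be concave, and evaluating it is NP-hard.

## 1. Introduction

A discrete memoryless broadcast channel links one sender to $K$ receivers. At time $t=1,2,\dots$ the sender picks a letter $X_t\in\mathcal X$, a fresh vector $Y_t=(Y_{1,t},\dots,Y_{K,t})$ is drawn from $W(\cdot|X_t)$, and receiver $j$ observes $Y_{j,t}$. All alphabets are finite, the outputs may be correlated, and $W_j$ denotes the $j$-th marginal of $W$.

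Every receiver must learn the same message $\Theta$, which is uniform on $\{1,\dots,M\}$ with $M\ge2$. The sender sees all past outputs, while each receiver sees only its own. Let $U$ be a shared random variable independent of $\Theta$, and put
$$\mathcal F_{j,t}=\sigma(U,Y_{j,1},\dots,Y_{j,t}),\qquad \mathcal G_t=\sigma(\Theta,U,Y_1,\dots,Y_t).$$
A code has three ingredients:

- an *encoding rule*, under which $X_t$ is $\mathcal G_{t-1}$-measurable;
- for each $j$, a *stopping rule* $\tau_j$, an almost surely finite stopping time of $(\mathcal F_{j,t})_t$;
- for each $j$, an $\mathcal F_{j,\tau_j}$-measurable *decision* $\hat\Theta_j$.

The delay is $\tau=\max_j\tau_j$ and the error probability is $P_e=\mathbb P(\exists j:\hat\Theta_j\ne\Theta)$. Let $N^*(M,\varepsilon)$ be the infimum of $\mathbb E[\tau]$ over codes with $P_e\le\varepsilon$. A pair $(R,E)$ is *achievable* if there are codes indexed by $N\to\infty$ with
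$$\mathbb E[\tau]\le N,\qquad \liminf \frac{\log M}{N}\ge R,\qquad \liminf\frac{\log(1/P_e)}{N}\ge E .$$
The *reliability function* $E(R)$ is the supremum of these $E$. Logarithms are natural.

Let $I_j(P)$ be the mutual information across $W_j$ with input law $P$. Put $C_j=\max_PI_j(P)$, and let $C=\max_P\min_jI_j(P)$ be the capacity. We assume $C>0$. Finally, let
$$B_j(x)=\max_{x'}\mathrm{KL}\big(W_j(\cdot|x),W_j(\cdot|x')\big),\qquad \bar B_j=\max_xB_j(x).$$

For one receiver, Burnashev (1976) proved that $E(R)=\bar B_1(1-R/C_1)$. Yamamoto and Itoh (1979) attained this line with a communication phase followed by a confirmation phase. For several receivers with finite $\bar B_j$, Truong and Tan (2017) proved
$$\Big[\max_{x,x'}\min_j\mathrm{KL}\big(W_j(\cdot|x),W_j(\cdot|x')\big)\Big]\Big(1-\frac RC\Big)\ \le\ E(R)\ \le\ \min_j\bar B_j\Big(1-\frac R{C_j}\Big),\tag{1}$$
and showed that the bounds agree for stochastically degraded channels. To our knowledge, the general case has remained open, even for two receivers at rate zero. Related work treats broadcasting with a fixed error probability (Trillingsgaard et al., 2018), one receiver with an unknown channel (Mahajan and Tatikonda, 2009), and second-order terms for one receiver (Yavas, 2026).

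We close the gap in (1) with an approach resembling that of Garivier and Kaufmann (2016) in best arm identification. They impose all change-of-measure inequalities on one and the same allocation of samples. This defines a *characteristic time*, and the allocation that attains it tells an algorithm how to sample. In our problem, letters play the part of arms, and each receiver contributes its own inequalities.

Our first result is a non-asymptotic lower bound on the delay. Each receiver must first find the message and then check it, so the allocation becomes a *schedule* with up to $K+1$ phases. The same letters can carry information to some receivers while they confirm the message to others.

Our second result is a code that matches this bound. It follows the optimal schedule until some receiver holds a wrong guess, and then it refutes the wrong guesses one at a time. A greedy order of refutation protects every receiver as well as if it were alone. Together, the two results give $N^*(M,\varepsilon)$ up to a term of order $\sqrt{n\log n}$, where $n=3+\log(M/\varepsilon)$, and a single-letter formula for $E(R)$.

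Section 2 presents the lower bound and studies the characteristic time. Section 3 describes the code. Section 4 bounds its error probability, and Section 5 bounds its delay and states the main theorem. Section 6 discusses the shape of $E(R)$. Two technical proofs are in the Appendix.

## 2. Lower Bounds on the Delay

Converse proofs for one receiver split the transmission when a posterior probability crosses a threshold (Burnashev, 1976; Berlin et al., 2009). Before that time, progress is limited by mutual information, and afterwards by a divergence. Treating each receiver separately gives the right-hand side of (1), but forgets that all receivers are served by the same letters. We keep this constraint. Since the $K$ splitting times are random and differ between receivers, we argue on sample paths.

Call receiver $j$ *regular* if all rows of $W_j$ have the same support, and *singular* otherwise. Let $\mathcal J$ be the set of regular receivers; these are the receivers with $\bar B_j<\infty$. After unused outputs are deleted, $W_j$ is positive for $j\in\mathcal J$. Put
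$$B_j(P)=\sum_xP(x)B_j(x),\qquad B^*=\max_P\min_{j\in\mathcal J}B_j(P).$$
Then $B^*>0$, because no $W_j$ has all its rows equal. A minimum over the empty set is $+\infty$.

Let $w$ be the smallest positive entry of $W_1,\dots,W_K$, and let $A=\log(1/w)$. The letter $c$ denotes constants that depend only on the channel and may change from line to line.

### 2.1 General Lower Bound

A *schedule* is a finite list of phases, with lengths $\ell_k\ge0$ and input laws $P_k$, together with an index $\kappa_j$ for each receiver. Receiver $j$ *listens* in the phases $k\le\kappa_j$ and *checks* in the later ones. Given $r\ge0$ and $e=(e_1,\dots,e_K)\in[0,\infty)^K$, the schedule is *feasible for $(r,e)$* if
$$\sum_{k\le\kappa_j}\ell_kI_j(P_k)\ge r\quad(1\le j\le K),\qquad \sum_{k>\kappa_j}\ell_kB_j(P_k)\ge e_j\quad(j\in\mathcal J).\tag{2}$$
The **characteristic time** $T^*(r,e)$ is the infimum of $\sum_k\ell_k$ over feasible schedules. A scalar in place of $e$ stands for a constant vector.

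The function $T^*$ is nondecreasing and positively homogeneous. We may prepend a phase whose law attains $C$ and append one whose law attains $B^*$. Hence, for $s,s'\ge0$,
$$T^*(r+s,e+s')\le T^*(r,e)+\frac sC+\frac{s'}{B^*}.\tag{3}$$

Given $M\ge2$ and $\varepsilon_1,\dots,\varepsilon_K\in(0,1)$, we write
$$r=\log M,\qquad e_j=\log(1/\varepsilon_j),\qquad n=3+r+\max_je_j.\tag{4}$$
By (3), $T^*(r,e)\le cn$.

**Theorem 1.** *Every code with $M$ messages and $\mathbb P(\hat\Theta_j\neq\Theta)\le\varepsilon_j$ for all $j$ satisfies*
$$\mathbb P\Big(\tau<T^*(r,e)-c\sqrt{n\log n}\Big)\le P_e+\frac{6K}{n}$$
*and*
$$\mathbb E[\tau]\ge(1-P_e)\,T^*(r,e)-c\sqrt{n\log n}.$$

The proof rests on the following lemma about a single receiver, proved in Appendix A. The *type* of a time interval is the empirical law of the letters sent during it. Let $T=\lfloor T^*(r,e)\rfloor$.

**Lemma 2.** *Under the assumptions of Theorem 1, for each $j$ there are a random time $\sigma_j$ and an event of probability at least $1-6/n$ on which the following holds. If $\hat\Theta_j=\Theta$ and $\tau_j\le T$, then $\sigma_j\le\tau_j$ and:*

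1. *for every partition of $\{1,\dots,\sigma_j\}$ into at most $K$ intervals, with lengths $\ell_k$ and types $P_k$,*
$$\sum_k\ell_kI_j(P_k)\ge r-c\sqrt{n\log n};$$
2. *if $j\in\mathcal J$,*
$$\sum_{\sigma_j<t\le\tau_j}B_j(X_t)\ge e_j-c\sqrt{n\log n}.$$

**Proof of Theorem 1.** With probability at least $1-P_e-6K/n$, all decisions are correct and the $K$ events of Lemma 2 occur. Fix such an outcome. If $\tau>T$, then $\tau>T^*(r,e)$, since $\tau$ is an integer.

Otherwise, cut $\{1,\dots,\tau\}$ at $\sigma_1,\dots,\sigma_K$. This gives $K+1$ intervals, some possibly empty. Take their lengths and types as phases, and let $\kappa_j$ be the rank of $\sigma_j$, with ties broken arbitrarily.

Put $s=c\sqrt{n\log n}$. By Lemma 2 and $B_j\ge0$, this one schedule satisfies the constraints (2) of all receivers, with $(r-s)_+$ and $(e_j-s)_+$ in place of $r$ and $e_j$. Its length is $\tau$, so (3) gives
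$$\tau\ge T^*(r,e)-s\,(1/C+1/B^*).$$
This is the first claim. The second follows from it and $T^*(r,e)\le cn$. ∎

### 2.2 About the Characteristic Time and the Optimal Schedules

For $0\le R<C$, define $E^*(R)=\sup\{E\ge0:T^*(R,E)\le1\}$. Section 5 shows that this is the reliability function.

**Proposition 3.** *The infimum defining $T^*$ is attained by a schedule with $K+1$ phases in which $\kappa$ is a permutation of $\{1,\dots,K\}$. Consequently,*
$$E^*(R)=\max\Big\{\min_{j\in\mathcal J}\sum_{k>\kappa_j}\ell_kB_j(P_k)\ :\ \sum_{k\le\kappa_j}\ell_kI_j(P_k)\ge R\ \text{ for all }j\Big\},\tag{5}$$
*where the maximum is over permutations $\kappa$, probability vectors $(\ell_1,\dots,\ell_{K+1})$ and input laws $P_1,\dots,P_{K+1}$. Moreover, $T^*(r,e)\ge r/C$, and*
$$B^*\Big(1-\frac RC\Big)\le E^*(R)\le\min\Big\{B^*,\ \min_{j\in\mathcal J}\bar B_j\Big(1-\frac R{C_j}\Big)\Big\}.\tag{6}$$

**Proof.** Suppose that no receiver switches from listening to checking between two consecutive phases. Merge them, using the weighted average of their laws. Feasibility is preserved, since $I_j$ is concave and $B_j$ is linear. After all such merges, at most $K+1$ phases remain, and inserting empty phases makes $\kappa$ a permutation. The infimum is then attained by compactness. A schedule of length less than one can be padded, which gives (5).

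Let a feasible schedule have length $\ell$ and average law $\bar P$. Then $\ell I_j(\bar P)\ge r$ for all $j$, and $\ell B_j(\bar P)\ge e_j$ for $j\in\mathcal J$. This gives $T^*\ge r/C$ and $E^*\le B^*$. In (5), receiver $j$ listens for a time at least $R/C_j$, which gives the other upper bound. The lower bound follows from (3) and $T^*(0,0)=0$. ∎

For a fixed permutation, (5) is a convex program in the variables $\ell_kP_k$. It depends on $W$ only through its marginals. Three cases have simple answers.

**Degraded channels.** Suppose all receivers are regular and $W_K$ is a degraded version of every $W_j$. Data processing gives $C=C_K$ and $B^*=\bar B_K$. The two sides of (6) then agree, and we recover the formulas of Burnashev and of Truong and Tan.

**Symmetric channels.** Suppose the uniform law attains every $C_j$, and $B_j(x)$ does not depend on $x$ for $j\in\mathcal J$. This covers any collection of binary-input symmetric channels, degraded or not. Use the uniform law throughout and let receiver $j$ switch at time $R/C_j$. With (6), this gives
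$$E^*(R)=\min_{j\in\mathcal J}\bar B_j(1-R/C_j).$$

**Rate zero.** By (6), $E^*(0)=B^*$, the value of a matrix game between letters and receivers. For example, let $\mathcal X=\{0,1\}$, $K=2$ and $W_2(\cdot|x)=W_1(\cdot|1-x)$. Suppose the two divergences $b_0,b_1$ between the rows of $W_1$ are finite and distinct. Then $E^*(0)=(b_0+b_1)/2$, whereas the bounds in (1) are $\min(b_0,b_1)$ and $\max(b_0,b_1)$. Neither is tight.

## 3. The Track-and-Refute Strategy

The code has a margin $s>0$ and a threshold $h\ge0$, both chosen in Section 5. As in Yamamoto and Itoh (1979), it proceeds in rounds of fixed length. A receiver that has not stopped is *active*. It treats each round afresh, and never needs to know whether the others have stopped.

### 3.1 Codebooks: Tracking the Optimal Schedule

Take an optimal schedule for $(r+s,e+s)$ with $K+1$ phases, and round its lengths up to integers. Let $D$ be the total length, $k(t)$ the phase containing slot $t$, and $d_j$ the number of slots in which receiver $j$ listens. Then
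$$\sum_{t\le d_j}I_j(P_{k(t)})\ge r+s\quad(1\le j\le K),\qquad \sum_{d_j<t\le D}B_j(P_{k(t)})\ge e_j+s\quad(j\in\mathcal J),\tag{7}$$
and, by (3),
$$D\le T^*(r,e)+s\,(1/C+1/B^*)+K+1.\tag{8}$$

Each round has its own codebook $(x_t(m))_{t\le D,\,m\le M}$, whose letters in slot $t$ will be drawn from $P_{k(t)}$. Slots are numbered from the start of the round. After slot $d_j$, an active receiver $j$ forms the guess
$$m_j\in\arg\max_m\prod_{t\le d_j}W_j\big(Y_{j,t}\,|\,x_t(m)\big),$$
breaking ties by index. Through the feedback, the sender knows this guess.

### 3.2 The Stopping Rule

For $j\in\mathcal J$, let $\phi_j(x)$ be a letter $x'$ that attains $B_j(x)$. Define the score
$$\lambda_j(x,y)=\log\frac{W_j(y|x)}{W_j(y|\phi_j(x))}\in[-A,A].$$
It satisfies
$$\sum_yW_j(y|x)\lambda_j(x,y)=B_j(x),\qquad \sum_yW_j(y|\phi_j(x))\exp\big(\lambda_j(x,y)\big)=1.\tag{9}$$

A regular receiver measures how far its scores fall short of the scheduled values, using Page's (1954) statistic. It sets $V_{j,d_j}=0$ and, for $d_j<t\le D$,
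$$V_{j,t}=\Big(V_{j,t-1}+B_j(P_{k(t)})-\lambda_j\big(x_t(m_j),Y_{j,t}\big)\Big)_+ .$$
Thus $V_{j,t}$ is the largest shortfall over an interval $(t',t]$ with $d_j\le t'\le t$. As soon as $V_{j,t}>h$, the receiver *abandons* its guess and waits for the next round. If it still holds its guess after slot $D$, it stops and outputs $m_j$.

For a singular receiver $j$, choose letters $a_j,a_j'$ and an output $y_j$ with $W_j(y_j|a_j)>0=W_j(y_j|a'_j)$. After slot $D$, each singular receiver has $g=\lceil w^{-1}\log n\rceil$ slots of its own. In them, the sender repeats $a_j$ if $j$ is active and $m_j=\Theta$, and repeats $a_j'$ otherwise. The receiver stops and outputs $m_j$ if it sees $y_j$ in these slots.

### 3.3 The Refutation Rule

An active regular receiver $j$ is *misled* at slot $t\le D$ if $t>d_j$, $m_j\ne\Theta$, and it has not abandoned its guess at an earlier slot. The sender acts as follows.

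- If no receiver is misled, it sends $x_t(\Theta)$.
- Otherwise, it takes as its *target* $J_t$ the misled receiver with the largest $B_j(P_{k(t)})$, breaking ties by index. It then sends $\phi_{J_t}\big(x_t(m_{J_t})\big)$.

A letter that refutes one wrong guess may support another. The next section shows that this conflict costs very little.

## 4. Validity of the Stopping Rule

While the sender neglects a misled receiver, it is working on a target with a divergence at least as large. Either that target soon abandons its guess, which can happen at most $K$ times per round, or its outputs are at least as unlikely as those needed to mislead the neglected receiver. One martingale captures both cases.

Let $\rho$ be the number of rounds until all receivers have stopped.

**Proposition 4.** *Whatever the codebooks, a singular receiver never outputs a wrong message, and a regular receiver $j$ does so with probability at most*
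$$\mathbb E[\rho]\,\exp\big(-e_j-s+(2K+1)(h+2A)\big).$$

**Proof.** The first claim follows from $W_j(y_j|a'_j)=0$.

For the second, fix a round and condition on $\Theta$ and the earlier rounds. Let $\mathcal S\subseteq\{1,\dots,D\}$ be the set of slots that have a target, and put
$$\Gamma=\exp\Big(\sum_{t\in\mathcal S}\lambda_{J_t}\big(x_t(m_{J_t}),Y_{J_t,t}\big)\Big).$$
Whether $t\in\mathcal S$, the target $J_t$ and its guess are all determined before slot $t$. By the second identity in (9), each factor has conditional mean one. Hence $\Gamma$ has mean one.

Cut the $D$ slots at the phase boundaries and after each abandonment. This gives at most $2K+1$ intervals. Receivers become misled only at phase boundaries, so on each interval both the phase and the set of misled receivers are constant. The target, if there is one, is therefore constant too.

Consider such an interval $(t_0,t_1]$, with target $i$. Then $t_0\ge d_i$. Since $i$ is still misled at slot $t_1$, we have $V_{i,t_1-1}\le h$, and so $V_{i,t_1}\le h+2A$. Therefore
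$$\sum_{t_0<t\le t_1}\lambda_i\big(x_t(m_i),Y_{i,t}\big)\ge\sum_{t_0<t\le t_1}B_i(P_{k(t)})-(h+2A).$$
Summing over the intervals, we obtain on every sample path
$$\log\Gamma\ge\sum_{t\in\mathcal S}B_{J_t}(P_{k(t)})-(2K+1)(h+2A).\tag{10}$$

Suppose $j$ outputs a wrong message in this round. Then it is misled at every slot $t\in(d_j,D]$. Each of these slots lies in $\mathcal S$ and satisfies $B_{J_t}(P_{k(t)})\ge B_j(P_{k(t)})$, by the choice of the target. The other terms of the sum in (10) are nonnegative. By (7),
$$\log\Gamma\ge e_j+s-(2K+1)(h+2A).$$
By Markov's inequality, the conditional probability of this event is at most $\exp(-e_j-s+(2K+1)(h+2A))$. Round $i$ takes place with probability $\mathbb P(\rho\ge i)$, and summing over $i$ proves the claim. ∎

The proof uses one output per slot, which is why correlations between receivers play no role.

## 5. Delay Analysis

### 5.1 The Number of Rounds

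Put $v=2A^2+2|\mathcal X|$.

**Lemma 5.** *Suppose that $n\ge8K$, $h=A\sqrt{2D\log(nD^2)}$ and $s\ge\log n+\sqrt{2vD\log n}$. Then some deterministic sequence of codebooks gives $\mathbb E[\rho]\le1+8K/n$.*

**Proof.** Draw all letters of all codebooks independently, with $x_t(m)\sim P_{k(t)}$. Condition on $\Theta$ and the earlier rounds. First consider a reference round in which $x_t(\Theta)$ is sent in all $D$ slots.

*The guesses.* We use Shannon's (1957) threshold argument. Let
$$\iota_j(m)=\sum_{t\le d_j}\log\frac{W_j(Y_{j,t}|x_t(m))}{(P_{k(t)}W_j)(Y_{j,t})},$$
where $PW_j$ is the output law under input law $P$. The guess $m_j$ maximizes $\iota_j$. For $m\neq\Theta$ we have $\mathbb E[\exp\iota_j(m)]=1$. So the probability that some $m\ne\Theta$ has $\iota_j(m)\ge r+\log n$ is at most $1/n$.

The summands of $\iota_j(\Theta)$ are independent, and their total mean is at least $r+s$ by (7). Adding $A$ to the $t$-th summand gives a variable $\xi_t$ with
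$$0\le\xi_t\le A+\log\frac1{P_{k(t)}(x_t(\Theta))}.$$
Since $p\log^2(1/p)\le1$ on $(0,1]$, we get $\mathbb E[\xi_t^2]\le v$. The inequality $\exp(-z)\le1-z+z^2/2$ for $z\ge0$ and Chernoff's method then give
$$\mathbb P\big(\iota_j(\Theta)<r+\log n\big)\le\exp\Big(-\frac{(s-\log n)^2}{2vD}\Big)\le\frac1n .$$

*The checks.* For $j\in\mathcal J$, the variables $B_j(P_{k(t)})-\lambda_j(x_t(\Theta),Y_{j,t})$ are independent. They are centered by (9), and each lies in an interval of length $2A$. By Hoeffding's inequality, their sum over some interval of slots exceeds $h$ with probability at most $D^2\exp(-h^2/(2A^2D))=1/n$.

*The real round.* With probability at least $1-3K/n$, all guesses in the reference round are correct and none is abandoned. Couple the real round so that it agrees with the reference round until some receiver is misled. On this event nobody is misled, so all active regular receivers stop. A singular receiver with a correct guess fails to stop with probability at most $(1-w)^g\le1/n$.

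Each round is thus the last with conditional probability at least $1-4K/n$. Hence $\mathbb E[\rho]\le(1-4K/n)^{-1}\le1+8K/n$. Some realization of the codebooks does at least as well as this average. ∎

### 5.2 Optimality in Expectation

**Theorem 6.** *For all $M\ge2$ and $\varepsilon_1,\dots,\varepsilon_K\in(0,1)$, there is a deterministic code with $\mathbb P(\hat\Theta_j\ne\Theta)\le\varepsilon_j$ for all $j$ and, in the notation (4),*
$$\mathbb E[\tau]\le T^*(r,e)+c\sqrt{n\log n}.$$

**Proof.** Choose $h$ as in Lemma 5. We need a margin satisfying
$$s\ge\max\Big\{\log n+\sqrt{2vD\log n},\ (2K+1)(h+2A)+\log2\Big\}.\tag{11}$$
For every $s\le n$, (8) gives $D\le c_0n$, with $c_0$ independent of $s$. The right-hand side of (11) is then at most $c_1\sqrt{n\log n}$, with $c_1$ independent of $s$. Take $s=c_1\sqrt{n\log n}$. There is a constant $n_0\ge8K$ such that $s\le n$ for $n\ge n_0$, and then (11) holds.

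For $n\ge n_0$, take the codebooks of Lemma 5. They give $\mathbb E[\rho]\le2$, so Proposition 4 and (11) give the error bounds. By (8),
$$\mathbb E[\tau]\le(1+8K/n)(D+Kg)\le T^*(r,e)+c\sqrt{n\log n}.$$
If $n<n_0$, decrease the $\varepsilon_j$ until $n=n_0$. The resulting expected delay is bounded by a constant, which we absorb in $c$. ∎

Combining the two bounds gives the main result.

**Theorem 7.** *Consider any discrete memoryless broadcast channel with $C>0$.*

1. *For all $M\ge2$ and $\varepsilon\in(0,1)$, with $n=3+\log(M/\varepsilon)$,*
$$\Big|N^*(M,\varepsilon)-(1-\varepsilon)\,T^*\big(\log M,\log(1/\varepsilon)\big)\Big|\le c\sqrt{n\log n}.$$
2. *A pair with $R\ge0$ and $E>0$ is achievable if and only if $T^*(R,E)\le1$. Deterministic codes suffice.*
3. *For $0\le R<C$, the reliability function $E(R)$ equals the maximum in (5).*

**Proof.** (1) The lower bound is Theorem 1 with $\varepsilon_j=\varepsilon$. For the upper bound, we use a device of Polyanskiy et al. (2011). With probability $\varepsilon(1-1/n)$, decided by $U$, all receivers stop at time zero. Otherwise, we run the code of Theorem 6 with $\varepsilon_j=\varepsilon/(Kn)$. Then $P_e\le\varepsilon$ and, by (3),
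$$\mathbb E[\tau]\le(1-\varepsilon+1/n)\Big(T^*\big(\log M,\log(1/\varepsilon)\big)+c\sqrt{n\log n}\Big).$$
The claim follows because $T^*\le cn$.

(2) Suppose $T^*(R,E)\le1$, and put $N'=N-N^{2/3}$. Apply Theorem 6 with $M=\lceil \exp(N'R)\rceil+1$ and $\varepsilon_j=\exp(-N'E)/K$. By homogeneity and (3), $\mathbb E[\tau]\le N'+O(\sqrt{N\log N})$, which is at most $N$ for large $N$.

Conversely, let $(R,E)$ be achievable and let $\theta\in(0,1)$. For large $N$, we have $\log M\ge\theta NR$ and $P_e\le\exp(-\theta NE)$. Theorem 1 gives
$$N\ge(1-o(1))\,T^*(\log M,\theta NE)-c\sqrt{n\log n},\qquad n=3+\log M+\theta NE.$$
Since $T^*\ge(\log M)/C$, this forces $n=O(N)$. Monotonicity and homogeneity then give $\theta T^*(R,E)\le1$. Let $\theta\to1$.

(3) By (6), $E^*(R)>0$. So part 2 gives $E(R)=E^*(R)$, and Proposition 3 applies. ∎

## 6. Discussion and Examples

For one receiver, $E(R)$ is linear, and it remains concave under a cost constraint (Nakiboğlu and Gallager, 2008). The per-letter divergence $B_j(x)$ already appears in that work. Input laws that change as successive receivers finish decoding appear in static broadcasting (Shulman and Feder, 2000; Shulman, 2003).

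Formula (5) also involves a choice of the order in which receivers switch. If all of them had to switch together, its value would be the line $B^*(1-R/C)$. The next result, proved in Appendix B, shows how much the order matters.

**Theorem 8.** *The following statements hold among channels with positive transition probabilities.*

1. *There is a channel with two receivers for which $E(R)$ is not concave.*
2. *For every $\eta\in(0,1)$, there is a channel with $E((1-\eta)C)\ge(1-\eta)E(0)$.*
3. *For every $K$, there are a channel and a pair $(r,e)$ for which every optimal schedule has at least $K+1$ phases of positive length.*
4. *Given rational marginals $W_1,\dots,W_K$ and rational $R,E>0$, with $K$ and $\mathcal X$ part of the input, it is NP-hard to decide whether $(R,E)$ is achievable.*

In the second statement, the two-phase line gives only $\eta E(0)$, so it can lose an arbitrarily large factor. The fourth statement contrasts with the two ends of the curve: $E(0)$ is the value of a linear program, and $C$ is the value of a convex program. Unless $\mathrm P=\mathrm{NP}$, the maximum over permutations in (5) cannot be replaced by an efficiently computable expression.

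## 7. Conclusion

The delay needed to broadcast a common message is governed by a characteristic time, obtained by imposing the constraints of all receivers on one schedule. Following that schedule and refuting wrong guesses greedily attains it, and this determines the reliability function at every rate below capacity. We do not claim that the remainder $\sqrt{n\log n}$ is optimal. Its exact order, and the extension to private messages, are left open.

## Appendix A. Proof of Lemma 2

Fix $j$. Let $p_t(\cdot|m)$ be the law of $Y_{j,t}$ given $\mathcal F_{j,t-1}$ and $\Theta=m$. It is a mixture of rows of $W_j$; on histories that are impossible under $m$, take it to be any row. Put
$$L_t(m)=\prod_{i\le t}p_i(Y_{j,i}|m),\qquad \bar L_t=\frac1M\sum_mL_t(m),\qquad \pi_t(m)=\frac{L_t(m)}{M\bar L_t}.$$
Then $\pi_t$ is the posterior of receiver $j$. Define
$$\sigma_j=\inf\{t\ge0:\pi_t(\Theta)\ge1/n\},\qquad u=\log\big(2n(T+1)^2|\mathcal X||\mathcal Y_j|\big),$$
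where $\mathcal Y_j$ is the output alphabet. Note that $T\le cn$ and $u\le c\log n$.

### A.1 Five likely events

**(a)** *If $\hat\Theta_j=\Theta$, then $\pi_{\tau_j}(\Theta)\ge1/n$ and $1-\pi_{\tau_j}(\Theta)\le n\varepsilon_j$.*

Let $\hat\pi=\pi_{\tau_j}(\hat\Theta_j)$, the probability of a correct decision given $\mathcal F_{j,\tau_j}$. Then
$$\mathbb P(\hat\Theta_j=\Theta,\ \hat\pi<1/n)=\mathbb E\big[\hat\pi\mathbf 1\{\hat\pi<1/n\}\big]\le1/n.$$
Also $\mathbb E[1-\hat\pi]\le\varepsilon_j$, so $\mathbb P(1-\hat\pi>n\varepsilon_j)\le1/n$. Thus (a) fails with probability at most $2/n$.

**(b)** *For all $t$, $L_t(\Theta)\le n\prod_{i\le t}W_j(Y_{j,i}|X_i)$.*

Given $\mathcal G_{t-1}$, the output $Y_{j,t}$ has law $W_j(\cdot|X_t)$. So $L_t(\Theta)/\prod_{i\le t}W_j(Y_{j,i}|X_i)$ is a nonnegative $(\mathcal G_t)$-supermartingale that starts at one. By Ville's inequality, (b) fails with probability at most $1/n$.

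The next event lets us choose a reference law after seeing the data. It replaces the universal coding step of Garivier and Kaufmann (2016); here a finite family of laws suffices. Let $z=(z_1,\dots,z_K)$, with each $z_k\in\{0,\dots,T\}^{\mathcal X}$. Write $|z_k|$ for the sum of the entries of $z_k$, and $t(z)=\sum_k|z_k|$. Let $Q_z$ be the product law on $\mathcal Y_j^{t(z)}$ whose $k$-th block has $|z_k|$ coordinates, each with law $(z_k/|z_k|)W_j$.

**(c)** *For all $z$, $\;Q_z(Y_{j,1},\dots,Y_{j,t(z)})\le n(T+1)^{K|\mathcal X|}\,\bar L_{t(z)}$.*

Given $U$, the quantity $\bar L_t$ is the probability of the observed string. Hence $Q_z/\bar L_{t(z)}$ has mean at most one. By Markov's inequality and a union bound, (c) fails with probability at most $1/n$.

For an interval $S$, let $N_S(x)$ count the times in $S$ with $X_t=x$, and let $N_S(x,y)$ count those that also have $Y_{j,t}=y$.

**(d)** *For all intervals $S\subseteq\{1,\dots,T\}$ and all $x,y$,*
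$$|N_S(x,y)-N_S(x)W_j(y|x)|\le\sqrt{u\,N_S(x)}.$$

As in bandit models, generate in advance an i.i.d. sequence of output vectors for each letter $x$, and read the next entry whenever $x$ is sent. A time interval corresponds to a block of consecutive entries among the first $T$. For a fixed block and fixed $x,y$, Hoeffding's inequality bounds the failure probability by $2\exp(-2u)$. By a union bound, (d) fails with probability at most $1/n$.

For $j\in\mathcal J$, all $L_t(m)$ are positive. We may then define the log-odds of the true message,
$$Z_t=\log\frac{\pi_t(\Theta)}{1-\pi_t(\Theta)}.$$

**(e)** *If $j\in\mathcal J$, then for all $0\le t_0\le t_1\le T$,*
$$Z_{t_1}-Z_{t_0}\le\sum_{t_0<t\le t_1}B_j(X_t)+2A\sqrt{Tu}.$$

Indeed,
$$Z_t-Z_{t-1}=\log\frac{p_t(Y_{j,t}|\Theta)}{q_t(Y_{j,t})},\qquad q_t=\frac{\sum_{m\ne\Theta}L_{t-1}(m)\,p_t(\cdot|m)}{\sum_{m\ne\Theta}L_{t-1}(m)}.$$
Both $p_t(\cdot|\Theta)$ and $q_t$ are $\mathcal G_{t-1}$-measurable mixtures of rows of $W_j$. So the increment lies in $[-A,A]$. Its mean given $\mathcal G_{t-1}$ is
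$$\mathrm{KL}\big(W_j(\cdot|X_t),q_t\big)-\mathrm{KL}\big(W_j(\cdot|X_t),p_t(\cdot|\Theta)\big)\le B_j(X_t),$$
because the divergence is nonnegative and convex in its second argument. By the Azuma–Hoeffding inequality, each pair $(t_0,t_1)$ fails with probability at most $\exp(-2u)$. Hence (e) fails with probability at most $1/n$.

### A.2 The two inequalities

Events (a)–(e) hold together with probability at least $1-6/n$. Assume they hold, that $\hat\Theta_j=\Theta$, and that $\tau_j\le T$. By (a), $\sigma_j\le\tau_j$.

Partition $\{1,\dots,\sigma_j\}$ into at most $K$ intervals $S_k$, with lengths $\ell_k$ and types $P_k$. By the definition of $\sigma_j$, we have $L_{\sigma_j}(\Theta)/\bar L_{\sigma_j}\ge M/n$. Apply (b), and apply (c) with $z_k=N_{S_k}(\cdot)$. This gives
$$r\le\sum_k\sum_{x,y}N_{S_k}(x,y)\log\frac{W_j(y|x)}{(P_kW_j)(y)}+3\log n+K|\mathcal X|\log(T+1),$$
where the inner sum runs over pairs with $P_k(x)W_j(y|x)>0$.

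Each logarithm in this sum lies between $-A$ and $\log(1/P_k(x))$. By (d), the inner sum is therefore at most
$$\ell_kI_j(P_k)+\sum_{x,y}\sqrt{u\,\ell_kP_k(x)}\,\Big(A+\log\frac1{P_k(x)}\Big)\le\ell_kI_j(P_k)+c\sqrt{uT},$$
since $\sqrt p\log(1/p)\le1$ on $(0,1]$. This proves the first inequality of the lemma.

Now let $j\in\mathcal J$. By (a), $Z_{\tau_j}\ge e_j-2\log n$. If $\sigma_j=0$, then $Z_{\sigma_j}=-\log(M-1)\le0$. Otherwise $\pi_{\sigma_j-1}(\Theta)<1/n<1/2$, so $Z_{\sigma_j-1}<0$ and $Z_{\sigma_j}\le A$. In both cases, (e) gives
$$\sum_{\sigma_j<t\le\tau_j}B_j(X_t)\ge e_j-2\log n-A-2A\sqrt{Tu},$$
which proves the second inequality. ∎

## Appendix B. Proof of Theorem 8

### B.1 Channels that imitate a linear scheduling problem

Let $\mathcal A$ be a finite set, and let $\alpha_{ja},\beta_{ja}\in[0,1]$ for $j\le K$ and $a\in\mathcal A$. Assume that every row of $\alpha$ is nonzero, and that every row of $\beta$ has both a zero and a nonzero entry. Define $T_{\rm lin}(r,e)$ like $T^*(r,e)$, using laws $P$ on $\mathcal A$ and replacing $I_j(P)$ and $B_j(P)$ by
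$$\alpha_j(P)=\sum_aP(a)\alpha_{ja},\qquad\beta_j(P)=\sum_aP(a)\beta_{ja}.$$

Let $\alpha_0$ be the capacity of the binary symmetric channel with crossover probability $1/4$. Choose $\gamma\in(0,1/2]$ and an integer $\nu$ with $2^{-\nu}\le\gamma$.

We build a channel with inputs $(a,b)\in\mathcal A\times\{0,1\}$ and conditionally independent outputs. Receiver $j$ sees a symbol $*$ with probability $\gamma_{ja}=\max\{\gamma\beta_{ja},2^{-\nu}\}$. Otherwise, it sees $b$ through the binary symmetric channel with crossover probability in $[1/4,1/2]$ and capacity $\alpha_0\alpha_{ja}$. With $h_2$ the binary entropy, put
$$\Lambda=\gamma\nu\log2,\qquad \delta=\max\Big\{\frac{2(h_2(\gamma)+\gamma\log2)}{\alpha_0},\ \frac3\Lambda\Big\}.$$
We can make $\delta$ smaller than any $\delta_0>0$, with $1/\gamma$ and $\nu$ integers bounded by a polynomial in $1/\delta_0$.

**Lemma 9.** *Let $P$ be an input law with marginal $\bar P$ on $\mathcal A$. Then*
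$$I_j(P)/\alpha_0\le\alpha_j(\bar P)+\delta,\qquad |B_j(P)/\Lambda-\beta_j(\bar P)|\le\delta.$$
*If $b$ is uniform and independent of $a$, then also $I_j(P)/\alpha_0\ge\alpha_j(\bar P)-\delta$. Consequently, for scalars $r,e\ge1$,*
$$\Big|\frac1{T^*(\alpha_0r,\Lambda e)}-\frac1{T_{\rm lin}(r,e)}\Big|\le\delta.\tag{12}$$

**Proof.** Without the symbol $*$, the mutual information is at most $\alpha_0\alpha_j(\bar P)$, since the output entropy is at most $\log2$. Equality holds when $b$ is uniform and independent of $a$. Introducing $*$ moves each row, and the output law, by at most $\gamma$ in total variation. On three symbols, such a change alters an entropy by at most $h_2(\gamma)+\gamma\log2$ (Zhang, 2007). This proves the claims about $I_j$.

Next, write the divergence from row $(a,b)$ to row $(a',b')$ as a cross-entropy minus an entropy. The entropy lies in $[0,\log3]$. The outputs $0$ and $1$ have probability at least $1/8$ in every row, so they contribute between $0$ and $\log8$ to the cross-entropy. The output $*$ contributes $\gamma_{ja}\log(1/\gamma_{ja'})$. The maximum of this over $a'$ is $\gamma_{ja}\nu\log2$, which lies in $[\Lambda\beta_{ja},\Lambda\beta_{ja}+1/2]$. Hence $|B_j(a,b)-\Lambda\beta_{ja}|\le3$.

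For (12), call the two times $T_1$ and $T_2$, in either order. Convert an optimal schedule for the first problem into a schedule for the second, by dropping $b$ or by adding a uniform $b$. Each normalized constraint loses at most $\delta T_1$. Since $r,e\ge1$, the new schedule is feasible for $(1-\delta T_1)_+(r,e)$. Homogeneity gives $(1-\delta T_1)T_2\le T_1$, that is, $1/T_1-1/T_2\le\delta$. ∎

### B.2 Failure of concavity

Take $K=2$ and $\mathcal A=\{a,a'\}$. The rows of $\alpha$ are $(1/2,0)$ and $(0,1)$. The rows of $\beta$ are $(0,1/2)$ and $(1,0)$. So receiver 1 needs time $2r$ on $a$ and then time $2e$ on $a'$. Receiver 2 needs time $r$ on $a'$ and then time $e$ on $a$.

If receiver 1 switches no later than receiver 2, the two uses of $a$ are disjoint. The length is then at least $2r+e+\max(r,2e)$, and the sequence $a,a',a$ attains this. The other order is handled in the same way, so
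$$T_{\rm lin}(r,e)=\min\{2r+e+\max(r,2e),\ r+2e+\max(2r,e)\}.$$
Thus $T_{\rm lin}(2,1)=T_{\rm lin}(1,2)=7$, while $T_{\rm lin}(3/2,3/2)=15/2$.

Take $\delta$ small. By (12) and Theorem 7, the pairs $\frac4{29}(2\alpha_0,\Lambda)$ and $\frac4{29}(\alpha_0,2\Lambda)$ have $T^*<1$. They are therefore achievable and have rates below $C$. Their midpoint has $T^*>1$ and lies strictly above the graph of $E$. This proves statement 1.

### B.3 Channels built from directed graphs

The construction is a continuous version of the link between feedback vertex sets and common supersequences of two-letter words (Timkovskii, 1989).

Let $G$ be a directed graph on a vertex set $\mathcal A$ of size $q$, with no loops or isolated vertices. Let $f(G)$ be the least number of vertices whose removal leaves no directed cycle. For each arc $(a,a')$, create a receiver whose row of $\alpha$ is the indicator of $a$ and whose row of $\beta$ is the indicator of $a'$. We claim that
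$$T_{\rm lin}(1,1)=q+f(G).\tag{13}$$

For the upper bound, let $F$ be an optimal set of vertices to remove. Give one unit of time to each vertex of $F$, then to each remaining vertex in topological order, and then to each vertex of $F$ again. For every arc, a unit of its tail precedes a unit of its head, so the schedule is feasible.

For the lower bound, take a feasible schedule and let $t_a$ be the total time it gives to vertex $a$. Every $t_a$ is at least $1$, since no vertex is isolated. Suppose $t_a<2$. The receiver of an arc entering $a$ switches when at most $t_a-1<1$ of that time has been used. The receiver of an arc leaving $a$ switches when at least $1$ has been used, and hence strictly later.

It follows that every directed cycle contains a vertex with $t_a\ge2$. There are thus at least $f(G)$ such vertices, and (13) follows.

*Statement 2.* Let $G$ be a directed path with $K$ arcs, so that $T_{\rm lin}(1,1)=K+1$. Put $T_1=T^*(\alpha_0,\Lambda)$. As $\delta\to0$, Lemma 9 gives
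$$T_1\to K+1,\qquad C/\alpha_0\to1/K,\qquad B^*/\Lambda\to1/K.$$
The pair $(R,E)=(\alpha_0,\Lambda)/T_1$ is achievable, and both $R/C$ and $E/B^*$ tend to $K/(K+1)$. The reliability function is nonincreasing and $E(0)=B^*$. It therefore suffices to take $K$ large and then $\delta$ small.

*Statement 3.* For the same path, take an optimal schedule for $(\alpha_0,\Lambda)$, drop $b$, and stretch all lengths by $(1-\delta T_1)^{-1}$. As in Lemma 9, the result is feasible for the linear problem at $(1,1)$. For small $\delta$, its length is less than $K+2$, so every $t_a$ is less than $2$. The $K$ switching times then increase strictly along the path. They also lie strictly between the start and the end of the schedule. Hence there are at least $K+1$ phases of positive length.

*Statement 4.* Deciding whether $f(G)\le f$, for an integer $0\le f\le q$, is NP-hard (Karp, 1972). Build the channel with $\delta\le1/(100q^2)$. Its crossover probabilities are $1/4$ or $1/2$, so its marginals are rational and of polynomial size. Since $T_{\rm lin}(1,1)\le2q$, (12) and (13) give
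$$|T^*(\alpha_0,\Lambda)-q-f(G)|\le8\delta q^2<1/10.$$
Let $R$ and $E$ be rational approximations of $\alpha_0/(q+f+\frac12)$ and $\Lambda/(q+f+\frac12)$, with relative error at most $1/(100q)$. By monotonicity and homogeneity, $T^*(R,E)<1$ if $f(G)\le f$, and $T^*(R,E)>1$ otherwise. By Theorem 7, $(R,E)$ is achievable exactly when $f(G)\le f$. ∎
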